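\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\lcm}{lcm}

\title{Shorter proofs for two problems of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(n)$ be the least $k$ for which the primes up to $k$ contribute more than $n^2$ to $\binom nk$. Alexeev, Putterman, Sawhney, Sellke, and Valiant showed that $f(n)\le(\frac{24}{\pi^2-6}+o(1))(\log n)^2$, and that $f(n)\ge(\frac12+o(1))\log n$ along a sequence. We give a simpler proof, in which the upper bound comes from a single divisibility relation and its constant drops from $6.20\ldots$ to $16/3$. We also shorten their construction of an additive basis that cannot be split into two sets whose sumsets both have bounded gaps.
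\end{abstract}
\maketitle

\section{Introduction}
Alexeev, Putterman, Sawhney, Sellke, and Valiant \cite{APSSV} recently answered three unrelated questions of Erd\H{o}s. Our main purpose is to simplify the proof of their first theorem, and we treat the second as well. The two sections below can be read independently.

Section 2 proves both halves of \cite[Theorem~2.1]{APSSV}, on the small prime factors of $\binom nk$, with a better constant in the upper bound. We show that a power of the product of the small primes divides an explicit integer, and then compare sizes. This replaces the use of Legendre's formula, the estimates for residues over a nested family of sets of primes, and the truncated series $\sum j^{-2}$ in the original argument. As in \cite{APSSV}, we use the prime number theorem; nothing else is quoted.

Section 3 proves \cite[Theorem~3.1]{APSSV}, on splitting a basis of order $2$. Our example is checked with three sums of intervals in place of eight, and with no case analysis.

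The remaining result, \cite[Theorem~4.1]{APSSV}, says that $(\{\alpha p_n\})$ is never well-distributed. It is deduced there in a few lines from a consequence of the Maynard--Tao theorem, and we do not have a simpler proof of it.

\subsection*{Comment on the use of AI}
This note, including its proofs, was produced by an AI model. Ideas taken from earlier work are credited in the sections where they appear.

\section{Small prime factors of binomial coefficients}
Throughout, $p$ denotes a prime and $v_p$ the $p$-adic valuation. For $0\le k\le n$, write
\[
u(n,k)=\prod_{p\le k}p^{v_p\left(\binom nk\right)},
\qquad
f(n)=\min\{0\le k\le n: u(n,k)>n^2\},
\]
with $\min\varnothing=\infty$. The problem of estimating $f(n)$ goes back to Erd\H{o}s \cite{Erd79} (see also \cite[Problem~\#684]{BloWeb}). The best upper bound we know of is that of \cite{APSSV}, namely $(\frac{24}{\pi^2-6}+o(1))(\log n)^2$. The logarithmic lower bound of that paper has since been strengthened by much longer arguments: Li \cite{Li} showed that $f(n)\sim\frac{2}{1-\gamma}\log n$ for almost all $n$, where $\gamma$ is Euler's constant, and Bae \cite{Bae} showed that $f(n)/\log n$ is unbounded.

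We first explain the idea of the upper bound. If $k+j$ is a multiple of $p$, then $p$ divides either $\binom nk$ or $(n+1)\cdots(n+j)$, and for small $j$ the latter number is too small to absorb all the primes. This observation, and the plan of averaging over $k\le Y$, come from \cite{APSSV}. Using one multiple of each prime in that average gives the constant $16$, and the constant of \cite{APSSV} is reached by accounting for the further multiples. The new point is to use only the \emph{last} multiple of $p$ up to $Y$. For every $p\le Y/2$ it lies in the top third of $[0,Y]$, so the same contribution is shared among a third as many values of $k$.

For the lower bound we use the classical device of making $n+1$ highly divisible, which appears in work of Ecklund, Erd\H{o}s, and Selfridge \cite{EES} and again in \cite{APSSV}. We claim no novelty for this half.

\begin{theorem}\label{thm:binomial}
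As $n\to\infty$,
\[
f(n)\le\Big(\frac{16}{3}+o(1)\Big)(\log n)^2.
\]
In the other direction, $f(n)\ge(\frac12+o(1))\log n$ along a sequence of integers $n$ tending to infinity.
\end{theorem}

Since $16/3<24/(\pi^2-6)$, this contains \cite[Theorem~2.1]{APSSV}.

\begin{proof}
For integers $1\le j\le m\le n$ we have
\begin{equation}\label{eq:identity}
(n+1)\cdots(n+j)\binom{n}{m-j}=m(m-1)\cdots(m-j+1)\binom{n+j}{m},
\end{equation}
as both sides equal $\frac{(n+j)!}{(m-j)!\,(n-m+j)!}$. In particular, $m$ divides the left side.

Fix $C>16/3$, and put $Y=C(\log n)^2$ and $A=\lfloor\frac C2\log n\rfloor$. Take $n$ large enough that $6A\le Y\le n$. We claim that
\begin{equation}\label{eq:divides}
\prod_{p\le Y/2}p^A
\quad\text{divides}\quad
N:=\prod_{j=1}^{A}\big((n+1)\cdots(n+j)\big)\cdot\prod_{2Y/3-A<k\le Y}u(n,k).
\end{equation}
Given $p\le Y/2$, let $m$ be its largest multiple not exceeding $Y$. Then $m\ge2p$, so $Y<m+p\le 3m/2$. Hence for $1\le j\le A$,
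\[
p\le 2Y/3-A<m-j\le Y.
\]
As $p\mid m$ and $p\le m-j$, the identity \eqref{eq:identity} shows that $p$ divides $(n+1)\cdots(n+j)\,u(n,m-j)$. The product of these $A$ integers divides $N$, so $p^A\mid N$ and the claim follows.

Suppose that $u(n,k)\le n^2$ for all $k\le Y$. Taking logarithms in \eqref{eq:divides} gives
\[
A\sum_{p\le Y/2}\log p\le\frac{A(A+1)}{2}\log(n+A)+\Big(\frac Y3+A+1\Big)\cdot2\log n.
\]
Divide by $(\log n)^3$ and apply the prime number theorem, $\sum_{p\le x}\log p\sim x$, to get
\[
\frac{C^2}{4}\le\frac{C^2}{8}+\frac{2C}{3}+o(1).
\]
This fails for large $n$ because $C>16/3$. Thus $f(n)\le C(\log n)^2$ for all large $n$, which is the upper bound.

For the lower bound, let $K\ge2$, $L=\lcm(1,\ldots,K)$, and $n=L^2-1\ge K$. For $0\le k\le K$,
\[
\binom nk=\prod_{i=1}^{k}\Big(L\cdot\frac Li-1\Big)\equiv(-1)^k\pmod L.
\]
Every prime $p\le k$ divides $L$, so $u(n,k)=1$. Therefore $f(n)>K$, while $\log n\sim2K$ by the prime number theorem in the form $\log L\sim K$.
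\end{proof}

\section{A basis that cannot be split}
Burr and Erd\H{o}s raised the question of whether every basis $A$ of order $2$ can be written as $A_1\sqcup A_2$ with both $A_1+A_1$ and $A_2+A_2$ having bounded gaps (see \cite{Erd94} and \cite[Problem~\#741]{BloWeb}). The counterexample in \cite{APSSV} is built at the scales $5^k$, and arranges that all representations of the integers in a long interval use one particular element. We keep this mechanism, but make that element the \emph{larger} summand, so that it is forced by size alone. One interval and one point per scale are then enough.

As we recall it, a formal solution by a Google DeepMind system \cite{DM} likewise deletes long intervals from the integers while sparing one point in each. We have not been able to consult that text, and we offer what follows only as an economical form of these ideas. In this section $[x,y]$ denotes an interval of integers.

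\begin{theorem}\label{thm:basis}
The set
\[
A=\{0\}\cup\bigcup_{k\ge0}\big([5^k,\,2\cdot5^k]\cup\{3\cdot5^k\}\big)
\]
satisfies $A+A=\{0,1,2,\ldots\}$. Whenever $A=A_1\sqcup A_2$, one of $A_1+A_1$ and $A_2+A_2$ misses arbitrarily long intervals of positive integers.
\end{theorem}

Translating $A$ by $2$ gives an example consisting of positive integers whose sumset is $\{4,5,\ldots\}$, as in \cite{APSSV}.

\begin{proof}
Let $Q=5^k$. The sumset $A+A$ contains
\[
0+[Q,2Q]=[Q,2Q],\qquad [Q,2Q]+[Q,2Q]=[2Q,4Q],\qquad 3Q+[Q,2Q]=[4Q,5Q].
\]
As $k$ varies these cover every positive integer, and $0=0+0$.

If $a\le b$ are elements of $A$ with $4Q<a+b<5Q$, then $2Q<b<5Q$, which forces $b=3Q$. So if $A_i$ is the part that omits $3Q$, then $A_i+A_i$ misses the $Q-1$ integers strictly between $4Q$ and $5Q$. The same $i$ occurs for infinitely many $k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{APSSV}
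Boris Alexeev, Moe Putterman, Mehtaab Sawhney, Mark Sellke, and Gregory Valiant, \emph{Short proofs in combinatorics and number theory}, arXiv 2603.29961.

\bibitem{Bae}
Ji Ho Bae, \emph{Unbounded logarithmic limsup in Erd\H{o}s Problem 684 via shifted carry scheduling}, arXiv 2604.23784 (version of September 2026).

\bibitem{BloWeb}
T.~F. Bloom, \url{https://www.erdosproblems.com}.

\bibitem{EES}
E.~F. Ecklund, Jr., P.~Erd\H{o}s, and J.~L. Selfridge, \emph{A new function associated with the prime factors of $\binom nk$}, Mathematics of Computation \textbf{28} (1974), 647--649.

\bibitem{Erd79}
Paul Erd\H{o}s, \emph{Some unconventional problems in number theory}, Acta Mathematica Academiae Scientiarum Hungaricae \textbf{33} (1979), 71--80.

\bibitem{Erd94}
Paul Erd\H{o}s, \emph{Some problems in number theory, combinatorics and combinatorial geometry}, Mathematica Pannonica \textbf{5} (1994), 261--269.

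\bibitem{Li}
Eric Li, \emph{Erd\H{o}s Problem 684 at density one: small-prime parts of binomial coefficients and Gaussian fluctuations}, arXiv 2606.08216.

\bibitem{DM}
G.~Tsoukalas et al., \emph{Advancing mathematics research with AI-driven formal proof search}, preprint, 2026 (cited from memory).

\end{thebibliography}

\end{document}
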